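\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Exact stick-breaking solution for variable-range hopping in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low-temperature distribution of hop lengths on the optimal conduction path of a one-dimensional, non-degenerate hopping network. Wilkinson, Mehlig and Bezuglyy approximated this distribution by a stick-breaking model. We show that a different stick-breaking process generates the path without approximation, and we solve it by explicit iterations whose errors decrease factorially. The distribution of the scaled hop length $\ell$ is obtained in closed form for long hops, up to two constants. It decays as $\ell^{-2}\exp(\ell-\ell^2/2)$, whereas the earlier model gives $\exp(-\ell^2/4)$ times a power.
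\end{abstract}

\maketitle

{\sl 1. Introduction.} Electrons in a cold disordered solid move by hopping between localised states. Mott \cite{Mott} observed that the lengths of the hops are set by a compromise between tunnelling distance and activation energy, and Ambegaokar, Halperin and Langer \cite{AHL} recast this compromise as percolation in a resistor network. In one dimension the current cannot go around an unfavourable region. The theory has therefore concentrated on the largest resistances, from the work of Kurkij\"arvi \cite{Kur}, Lee \cite{Lee} and Raikh and Ruzin \cite{RR} to recent rigorous results on the blocking of the hopping particle \cite{CFJ}. Less is known about the rest of the conduction path. Ruzin \cite{Ruz} proposed a form for the distribution of its resistances, which Rodin and Fogler \cite{RF} fitted to simulations. Precise asymptotics are available when each hop is chosen greedily \cite{Ale,MW}, but the greedy path is not the optimal one.

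Wilkinson, Mehlig and Bezuglyy \cite{WMB} posed the problem of finding the distribution of hop lengths on the optimal path of a non-degenerate network. They modelled the path by a stick which is broken repeatedly at its site of lowest energy, and found good agreement with simulations. Their model involves three approximations. The lowest site is assumed to be the right place to break. A segment counts as breakable only if a single intermediate site lowers its resistance. Finally, the two pieces are treated as if they had no memory of the test that their parent passed. Here we prove that the first assumption is exact, and we remove the other two.

{\sl 2. Results.} Let $\alpha$ be the inverse localisation length, let $t$ be the temperature in units of the band width, and put $\delta=\sqrt{\alpha t}$. A hop over $N$ lattice spacings has scaled length $\ell=\delta N$. We write the larger of the energies at its ends as $\delta h$, and the fraction of hops of length $N$ in an infinite chain as $P_{\rm hop}(N)$. Our main result is that
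\begin{equation}
\label{limit}
\lim_{\delta\to0}\ \sum_{N\ge1}\Big|P_{\rm hop}(N)-\int_{\delta(N-1)}^{\delta N}P(\ell)\,\dd\ell\Big|=0,
\end{equation}
where
\begin{equation}
\label{main}
P(\ell)=Z^{-1}u(\ell)\,w(\ell),\quad w(\ell)=\int_0^\infty w(\ell,h)\,\dd h,
\end{equation}
and $Z$ normalises $P$. The limiting joint density of $\ell$ and $h$ is $Z^{-1}u(\ell)w(\ell,h)$, and the mean of $N$ is asymptotic to $1/(Z\delta)$.

The factor $u(\ell)$ is the probability that a segment cannot be broken. It equals $1-G(\ell,\ell)$, where $G$ solves the Volterra equation (\ref{G}). For every $\ell$,
\begin{equation}
\label{ubounds}
1\le\frac{u(\ell)}{\ee^{-\ell^2/2}\cosh^2(\ell/2)}\le\frac54 .
\end{equation}
The factor $w$ is the limit of the iteration $w_{k+1}={\cal K}w_k$, where ${\cal K}$ is given in terms of $G$ by (\ref{K}) and (\ref{Kop}), and
\begin{equation}
\label{w0}
w_0(\ell,h)=2\sinh(h)\,\ee^{-h\ell-h^2/2}.
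\end{equation}
For $h\le\ell$ we have $w=w_0$ exactly. After integration over $h$,
\begin{equation}
\label{werr}
0\le w_k(\ell)-w(\ell)\le\frac{5}{k!}\,\ee^{\ell-3\ell^2/2}.
\end{equation}
Here $w_0(\ell)=F(\ell-1)-F(\ell+1)$, with $F(z)=\sqrt{\pi/2}\,\ee^{z^2/2}{\rm erfc}(z/\sqrt2)$. For long hops we obtain
\begin{align}
\label{tail}
P(\ell)={}&Z^{-1}\ee^{-\ell^2/2}\big(C_+\ee^{\ell}+C_-\ee^{-\ell}\big)\,w_0(\ell)\nonumber\\
&\times\big[1+O(\ell^2\ee^{-\ell^2/4})\big].
\end{align}
The constants are given by (\ref{C}), and $1/4\le C_+\le5/16$. Since $w_0(\ell)\sim2/\ell^2$, the tail is $2C_+Z^{-1}\ell^{-2}\ee^{\ell-\ell^2/2}$.

The model of \cite{WMB} has $\ee^{-\ell^2/4}$ in place of $u(\ell)$. By (\ref{ubounds}) the two agree to order $\ell^2$, but for long hops the earlier model gives only half of the true exponent.

We first identify the optimal path and describe the process that generates it. This also gives the joint law (\ref{path}) of all its hops. We then calculate $u$ and $w$, and deduce the tail of the distribution of resistances on the path. The last two sections prove (\ref{limit}) and show that the electrical current does follow this path.

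{\sl 3. Resistor-network model.} We use the network of \cite{WMB}. The sites $n$ have independent energies $E_n$, uniform on $[0,1]$. Each pair of sites is joined by a bond of conductance
\[
\Gamma_{mn}=\exp[-\alpha|m-n|-\max(E_m,E_n)/t].
\]
With $x_n=\delta n$ and $\varepsilon_n=E_n/\delta$ this is $\exp(-\alpha D_{mn}/\delta)$, where
\begin{equation}
\label{cost}
D_{mn}=|x_m-x_n|+\max(\varepsilon_m,\varepsilon_n).
\end{equation}
We call $D_{mn}$ the {\em cost} of the bond, and the two terms its {\em length} and its {\em floor}. A finite chain has sites $0,\dots,{\cal N}$, and we give the two contacts zero energy. As $\delta\to0$ the points $(x_n,\varepsilon_n)$ converge to a Poisson process of unit density on the upper half-plane. We call the network on these points the Poisson model.

A {\em cut} is a position $x$ which is not that of a site. Almost surely the random energies are distinct, and so are the costs of the bonds that cross any one cut. Let $\phi(x)$ be the cost of the cheapest bond across $x$. If on each side of $x$ there is a site within distance $b/4$ with energy below $b/2$, then $\phi(x)<b$. Hence for every unit interval $I$,
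\begin{equation}
\label{local}
{\rm Prob}\big[\phi(x)\ge b\ \mbox{for some}\ x\in I\big]\le c_1\ee^{-c_2b^2}.
\end{equation}
The positive constants $c_1,c_2$ can be taken to be the same for all $\delta\le1$ and for the Poisson model.

{\sl 4. Percolation approach.} The optimal path is defined as follows \cite{Lee,WMB}. Bonds are added in order of increasing cost until the contacts are connected. The bond that completes the connection is a hop, and the procedure is repeated for the sub-chains to its left and right.

Call a bond a {\em segment} if all sites between its ends lie above its floor. Two segments cannot overlap partially, because $m<m'<n<n'$ would require both $\varepsilon_{m'}>\varepsilon_n$ and $\varepsilon_n>\varepsilon_{m'}$. The lowest interior site of a segment divides it into two segments, and any smaller segment inside it lies within one of these. The segments therefore form a binary tree, the Cartesian tree of the energies \cite{Vui}. The {\em ancestors} of a segment are the other segments that contain it. Our starting point is the following observation.

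(T) {\em A bond which is not a segment is tiled by cheaper segments.}

To see this, list its ends and all sites between them that lie below its floor. Consecutive sites in the list form segments. These are shorter than the bond, and their floors are no higher.

Call a bond {\em tight} if it is the cheapest across some cut. By (T), tight bonds are segments. Every cut is crossed by a tight bond, and by (\ref{local}) it is crossed by only finitely many. So the tight bonds that lie in no other tight bond tile the chain, and form a path.

{\em This is the optimal path.} The argument is the usual one for minimax paths \cite{Hu}. Take two sites of the path, and let $A$ be its most expensive bond between them. The two sites are connected by bonds which cost no more than $A$. Every connection between them crosses the cut for which $A$ is cheapest, so it uses $A$ or a more expensive bond. Thus $A$ is the critical bond. The same reasoning applies to the sub-chains on either side of $A$. If two bonds of the path have equal cost, the order in which they are selected does not matter.

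In the infinite chain and in the Poisson model we define the hops to be the maximal tight bonds. On the lattice $\phi\le\delta+1/\delta$, so whether a bond is a hop depends only on the energies within a fixed distance. The law of large numbers then shows that this definition gives the hop frequencies of a long finite chain.

{\sl 5. Exact stick-breaking process.} A segment is {\em breakable} if its ends are joined by a path of cheaper bonds inside it, with any number of intermediate sites. By (T), this holds if and only if each of its cuts is crossed by a cheaper segment inside it. The maximal such segments then tile it.

An unbreakable segment has a cut which is crossed by no cheaper bond inside it. The cheapest bond across this cut is then the segment itself or an ancestor. Conversely, a tight bond is unbreakable. The hops are therefore the maximal unbreakable segments: {\em breaking every breakable segment at its lowest site produces the optimal path}.

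The two pieces of a breakable segment are not statistically independent, so we group several breaks into one step. Call a segment a {\em record} if it is cheaper than all its ancestors. By (T) it is then cheaper than every other bond that contains it. The preceding paragraph shows that the tight bonds are exactly the unbreakable records.

The {\em offspring} of a record are the maximal segments inside it which are cheaper than it. They are records themselves. In the Poisson model every record is the offspring of exactly one record, its cheapest ancestor. A record is breakable precisely when its offspring tile it. Call a record {\em active} if all records among its ancestors are breakable. Then the hops are the unbreakable active records.

Whether a segment is breakable depends only on its interior. Whether it is an active record does not depend on its interior sites. This is because a record is cheaper than each ancestor, so that in the test of an ancestor it already covers its own cuts.

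Until the end of Sec.~8 we work with the Poisson model. We use the Mecke formula \cite{LP}: the mean of a sum over tuples of distinct points is the integral, over their positions, of the mean of the summand with those points added to the process. It shows that the sites above the floor of a segment form an unconditioned Poisson process, independent of the exterior. Costs inside the segment depend on the energies of its ends only through the floor. We may therefore measure energies from the floor and put both ends at zero, so the probability $u(\ell)$ of being unbreakable depends only on the length.

Let $w(\ell,h)$ be the density, per unit length of wire, of active records with length $\ell$ and floor $h$. We have shown that the density of hops is
\begin{equation}
\label{rho}
\rho(\ell,h)=u(\ell)\,w(\ell,h).
\end{equation}

The same argument gives the law of the whole path between two contacts. A left-to-right path is optimal if and only if two conditions hold: (a) its bonds are unbreakable segments, and (b) each of its bonds is cheaper than every other bond which contains it and joins two sites of the path. Both conditions are necessary because hops are tight. Conversely, given (a), all ancestors of a bond of the path join sites of the path. So (b) makes each bond a record, and leaves no ancestor tight. Hence a path whose bonds have lengths $\ell_i$ and floors $h_i$ has probability density
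\begin{equation}
\label{path}
\prod_i u(\ell_i)\,\ee^{-\ell_ih_i}
\end{equation}
in the coordinates of its intermediate sites when (b) holds, and density zero otherwise.

{\sl 6. Probability for a segment to break.} Consider a segment of length $L$ with floor zero. Let $G(L,b)$ be the probability that its ends are joined inside it by bonds of cost less than $b$. Then $u(\ell)=1-G(\ell,\ell)$, and $G=1$ for $L<b$. For $L\ge b$, a connection exists exactly when the ends of both pieces are connected. The lowest site lies at $(y,b-s)$ with density $\ee^{-L(b-s)}$, so
\begin{equation}
\label{G}
G(L,b)=\int_0^b\!\dd s\,\ee^{-L(b-s)}\!\int_0^L\!\dd y\,G(y,s)\,G(L-y,s).
\end{equation}

To solve (\ref{G}), iterate it starting from the function $G_0$ which is one for $L<b$ and zero otherwise. The iterate $G_k$ is the probability of a connection by segments at depth at most $k$ in the tree. By induction, the mean number of segments at depth $k$ with floor below $b$ is at most $(2Lb)^k/k!^2$. Therefore
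\begin{equation}
\label{Gerr}
0\le G-G_k\le\frac{(2Lb)^{k+1}}{(k+1)!^2}.
\end{equation}

We can extract much more by treating $H=1-G$ as a perturbation of a linear problem. For $L\ge b$, Eq.~(\ref{G}) becomes
\begin{equation}
\label{H}
\partial_bH={\cal A}H-H*H,\qquad H(L,0)=1,
\end{equation}
where $*$ denotes convolution in $L$, and
\[
{\cal A}f(L,b)=-Lf(L,b)+2\int_b^Lf(y,b)\,\dd y .
\]
By Gronwall's inequality, locally bounded solutions of $\partial_bf={\cal A}f$ on $L\ge b$ are determined by their initial values. Direct substitution verifies two families of solutions:
\begin{align}
f&=\ee^{-b^2/2}\,[\,g(b)+(L-b)g'(b)\,],\quad g''=g,\label{fam1}\\
f&=\ee^{-yb}(L-y)_+,\quad b\le y.\label{fam2}
\end{align}
Here $z_+=\max(z,0)$. The second family comes from the classical theory of random scission \cite{ZM}.

As a first application, consider the gaps between consecutive sites of energy below $b$. Call a gap {\em open} if no bond of cost less than $b$ spans it. Let $J(L,b)$ be the mean number of open gaps in our segment, counting only bonds inside the segment. It vanishes for $L<b$. For $L\ge b$, conditioning on the lowest site gives
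\[
J(L,b)=\ee^{-Lb}+\int_0^b\!\dd s\,\ee^{-L(b-s)}\,2\!\int_s^L\!J(y,s)\,\dd y .
\]
Thus $\partial_bJ={\cal A}J$ with $J(L,0)=1$, and (\ref{fam1}) yields
\begin{equation}
\label{J}
J(L,b)=\ee^{-b^2/2}\,[\cosh b+(L-b)\sinh b\,].
\end{equation}
If the ends are not connected then some gap is open, so $H\le J$.

Next, $H$ is non-decreasing in $L$. Indeed, a path to a more distant end can be stopped just before it first passes $L$, and completed by a cheaper bond to $(L,0)$. So $H(\cdot,b)$ is the distribution function of a measure of mass at most one on $[b,\infty)$, with an atom $u(b)$ at $b$. Let $\nu_b$ be the convolution of this measure with itself. It has mass at most one, lies on $[2b,\infty)$, and has an atom $u(b)^2$ at $2b$. Moreover,
\[
(H*H)(L,b)=\int(L-y)_+\,\nu_b(\dd y).
\]
The solution of the linear problem which equals $(L-y)_+$ at $b=s$ is $\ee^{-y(b-s)}(L-y)_+$ while $b\le y$. For $b>y$ it continues as (\ref{fam1}), with $g(b)=\ee^{sy-y^2/2}\sinh(b-y)$. We apply Duhamel's formula to (\ref{H}) and set $L=b=\ell$. The result is
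\begin{equation}
\label{v}
\ee^{\ell^2/2}u(\ell)=\cosh\ell-\int_{y<\ell}\sinh(\ell-y)\,\sigma(\dd y),
\end{equation}
where $\sigma$ is the positive measure
\begin{equation}
\label{sigma}
\sigma(\dd y)=\int_0^\infty\!\dd s\ \ee^{-y(y/2-s)}\,\nu_s(\dd y).
\end{equation}

The properties of $\nu_s$ imply that, for non-negative and non-increasing $f$,
\[
\int_0^\infty\!u(s)^2f(2s)\,\dd s\le\int\! f\,\dd\sigma\le\int_0^\infty\!f(2s)\,\dd s .
\]
Using the upper estimate in (\ref{v}) gives
\[
\ee^{\ell^2/2}u(\ell)\ge\tfrac12(1+\cosh\ell)=\cosh^2(\ell/2).
\]
In particular $u(s)\ge\ee^{-s^2/2}(1+s^2/4)\ge1-s^2/4$, so that $u(s)^2\ge1-s^2/2$. The lower estimate then gives
\[
\ee^{\ell^2/2}u(\ell)\le\cosh^2(\ell/2)+\tfrac18(\cosh\ell-1-\ell^2/2).
\]
These two inequalities imply (\ref{ubounds}).

To treat large $\ell$ we bound the tail of $\sigma$. From (\ref{J}),
\[
\nu_s([0,y+1])\le H(y+1,s)^2\le(y+2)^2\ee^{2s-s^2}.
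\]
Only $s\le(y+1)/2$ contributes to $\sigma([y,y+1])$, so for $y\ge1$,
\begin{align*}
\sigma([y,y+1])&\le(y+2)^2\int_0^\infty\!\ee^{sy-y^2/2+2s-s^2}\,\dd s\\
&\le\sqrt\pi\,(y+2)^2\,\ee^{1+y-y^2/4}.
\end{align*}
We may therefore extend the integral in (\ref{v}) to all $y$, with an error $O(\ell^2\ee^{\ell-\ell^2/4})$. This gives
\begin{equation}
\label{uasym}
\ee^{\ell^2/2}u(\ell)=C_+\ee^\ell+C_-\ee^{-\ell}+O(\ell^2\ee^{\ell-\ell^2/4}),
\end{equation}
with
\begin{equation}
\label{C}
C_\pm=\frac12\Big(1\mp\int\ee^{\mp y}\,\sigma(\dd y)\Big).
\end{equation}
The bounds $1/4\le C_+\le5/16$ follow from (\ref{ubounds}).

{\sl 7. Distribution of records.} We now show that (\ref{w0}) is the density of all records, active or not. Take a segment of length $\ell$ whose left end has energy $h$ and whose right end has energy $h'<h$. Such segments have density $\ee^{-h\ell}$. The segment fails to be a record exactly when some bond containing it costs less than $\ell+h$. Such a bond has floor below $h$, so it cannot use the left end.

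Remove the left end, cut out the strip occupied by the segment, and close up the line. The cost of each bond across the strip falls by $\ell$, and what remains is a Poisson process with one added site of energy $h'$. The segment was a record if and only if the gap to the left of this site is open at level $h$. By the Mecke formula, the integral of this probability over $0<h'<h$ is the density of open gaps on the line. Openness depends only on sites within distance $h$ of the added site, so this density is
\[
\lim_{L\to\infty}J(L,h)/L=\ee^{-h^2/2}\sinh h .
\]
Multiplying by $\ee^{-h\ell}$, and by two for the choice of the higher end, we obtain (\ref{w0}).

Next consider a record of length $L$. Let $K(L;\ell,s)$ be the mean density of its offspring with length $\ell$ and with floor $s$ above its own, counted only when the record is breakable. It vanishes unless $\ell+s<L$. An offspring is reached through nested segments with lengths $L=L_0>\dots>L_k=\ell$ and relative floors $0=s_0<\dots<s_k=s$, where $L_i+s_i>L$ for $0<i<k$. The record is breakable exactly when each of the $k$ pieces set aside on the way is connected at relative cost below $L$. These pieces are conditionally independent, so
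\begin{align}
\label{K}
K(L;\ell,s)=\sum_{k\ge1}\int\prod_{i=1}^{k-1}\dd L_i\,\dd s_i\prod_{i=1}^k\Big[2\,\ee^{-L_{i-1}(s_i-s_{i-1})}&\nonumber\\
\times\,G(L_{i-1}-L_i,\,L-s_i)\Big]&,
\end{align}
where the integral is over the region just described. The $k$th term is at most $2(2s^2)^{k-1}/(k-1)!^2$.

Replacing $G$ by one gives the density $K_0\ge K$ of all offspring, and this can be summed. Count the segments that have floor below $s$, have no interior site below $s$, and lie in no offspring. Each is longer than $L-s>\ell$, so it produces pieces of length $\ell$ at height $s$ with density two. Conditioning on the lowest site, as for $J$, shows that their mean number is $f(L,L)$. Here $\partial_bf={\cal A}f$, with $f=1$ at $b=L-s$. By (\ref{fam1}),
\begin{equation}
\label{K0}
K_0(L;\ell,s)=2\,\ee^{-Ls+s^2/2}\cosh s\qquad(\ell+s<L).
\end{equation}

{\sl 8. Self-consistent solution.} A record is active exactly when it is an offspring of an active, breakable record. The first of these conditions on the parent concerns its exterior, and the second its interior. Hence $w={\cal K}w$, where
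\begin{equation}
\label{Kop}
{\cal K}f(\ell,h)=\int_0^h\!\!\dd s\int_{\ell+s}^\infty\!\!\dd L\,K(L;\ell,s)\,f(L,h-s).
\end{equation}
This is the exact counterpart of the self-consistent equation of \cite{WMB}.

The following fact selects the solution: {\em every record with $h\le\ell$ is active}. Take any ancestor, of length $L$, and divide it at all sites of energy at most $h$. One piece is the record, which is cheaper than the ancestor. Each other piece has length at most $L-\ell$ and floor at most $h\le\ell$. It costs at most $L$, so it too is cheaper than the ancestor, whose floor is positive. Every ancestor is therefore breakable.

We now prove that the iterates $w_k={\cal K}^kw_0$ satisfy
\begin{equation}
\label{induct}
0\le w_k(\ell,h)-w(\ell,h)\le w_0(\ell,h)\,\frac{(h-\ell)_+^{2k}}{(2k)!}.
\end{equation}
For $k=0$ we read $(h-\ell)_+^0$ as the indicator of $h>\ell$, and (\ref{induct}) is the fact just proved. For the inductive step, note that $w_{k+1}-w={\cal K}(w_k-w)$. Put $L=\ell+s+\xi$. Equations (\ref{w0}) and (\ref{K0}) give
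\[
\frac{K_0(L;\ell,s)\,w_0(L,h-s)}{w_0(\ell,h)}=\frac{2\sinh(h-s)\cosh s}{\sinh h}\,\ee^{-h\xi}.
\]
This ratio integrates to one over $0<s<h$ and $\xi>0$, as it must, because every record has one parent. It is also at most two. Since
\[
2\int_0^\infty\!\!\!\int_0^\infty\frac{(h-\ell-2s-\xi)_+^{2k}}{(2k)!}\,\dd s\,\dd\xi=\frac{(h-\ell)_+^{2k+2}}{(2k+2)!},
\]
the induction is complete.

Now integrate (\ref{induct}) over $h=\ell+z$. For $z\ge0$,
\[
w_0(\ell,\ell+z)\le\ee^{\ell-3\ell^2/2}\,\ee^{z-z^2/2}\le\ee^{\ell-3\ell^2/2}\,\ee^{1-z^2/4}.
\]
Since $\int_0^\infty z^{2k}\ee^{-z^2/4}\dd z=\sqrt\pi\,(2k)!/k!$ and $\ee\sqrt\pi<5$, we obtain (\ref{werr}). Combining the case $k=0$ with (\ref{uasym}) proves (\ref{tail}).

The solution also gives the density $Q(b)$ of the cost $b=\ell+h$ of a hop, which is its scaled log-resistance. By (\ref{w0}) and (\ref{v}),
\[
u(\ell)w_0(\ell,h)=2\,\ee^{\ell^2/2}u(\ell)\sinh(h)\,\ee^{-b^2/2}\le\ee^{b-b^2/2}.
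\]
By (\ref{uasym}), the integral of this quantity along $\ell+h=b$ is $[C_+b+O(1)]\,\ee^{b-b^2/2}$.

It remains to subtract the inactive records. Each lies inside an unbreakable record of some cost $b'>b$. Adding sites can only help to break a segment. So by the Mecke formula, an unbreakable record contains segments with given $(\ell,h)$ with mean density at most $2+2b'^2$. The two terms count segments with one and with two interior ends. Therefore
\[
w_0-w\le\int_b^\infty\! b'(2+2b'^2)\,\ee^{b'-b'^2/2}\,\dd b'=O(b^2\ee^{b-b^2/2}).
\]
Thus $u(w_0-w)\le\ee^{b-b^2/2}\min[1,O(b^2)u(\ell)]$. Integrating over $\ell$ with the help of (\ref{ubounds}), we find
\begin{equation}
\label{Q}
Q(b)=Z^{-1}\big[C_+b+O(\sqrt{\log b}\,)\big]\,\ee^{b-b^2/2}.
\end{equation}
This has the form $S'\exp(-S+2B\sqrt S)$ proposed by Ruzin \cite{Ruz,RF}, where $S=b^2/2$ is the area of the empty region. For the present network $B=1/\sqrt2$ exactly. The fitted value $B=0.92\pm0.02$ of \cite{RF} refers to the degenerate network, which we do not treat. There the cost of a bond depends on the energies of both ends, and the proof of (T) does not apply.

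{\sl 9. Low-temperature limit.} We return to the infinite lattice and prove (\ref{limit}). Let $p_\delta(\ell,\varepsilon,\varepsilon')$ be the probability that the bond from $0$ to $N=\lceil\ell/\delta\rceil$ is a hop, given the scaled energies of its ends. Set it to zero if $h=\max(\varepsilon,\varepsilon')$ exceeds $1/\delta$. The unconditional probability is $\pi_\delta(N)=\delta^2\iint p_\delta\,\dd\varepsilon\,\dd\varepsilon'$, and $P_{\rm hop}=\pi_\delta/\sum\pi_\delta$.

First, $p_\delta$ converges to its Poisson counterpart for $\ell>0$ and $\varepsilon\ne\varepsilon'$. A tight bond of cost $b$ which contains the given bond is the cheapest across some cut with $|x|\le b$. Sum (\ref{local}) over unit intervals, noting that fixing two energies changes only the constants. With a probability that tends to one as $M\to\infty$, uniformly in $\delta$, all such bonds cost less than $M$. On this event, and for $M>\ell+h$, the sites in $[-2M,2M]\times[0,M]$ decide whether the given bond is a hop. These sites converge in law to the Poisson process. The decision depends only on the order of finitely many positions and costs, and in the limit these are almost surely distinct. This proves pointwise convergence.

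Second, a hop must have all its interior sites above $h$. This has probability $(1-\delta h)^{N-1}\le\ee^{1-h\ell}$. Independently, on at least one side there must be no site of energy below $h/2$ within distance $h/4$ of the hop, since otherwise a cheaper bond would contain it. So $p_\delta$ is bounded by a constant times $\ee^{-h\ell-c_2h^2}$, which is integrable in $(\ell,\varepsilon,\varepsilon')$.

By dominated convergence, $p_\delta$ converges in $L^1$. The Mecke formula identifies the limiting density of $(\ell,h)$ as (\ref{rho}). In particular $\delta^{-1}\sum_N\pi_\delta(N)\to Z$, which is finite, and is positive by (\ref{ubounds}) and (\ref{induct}). This proves (\ref{limit}) and the convergence of the joint distribution. Because the hops tile the chain, $\sum_NN\pi_\delta(N)=1$, so the mean hop length is asymptotic to $1/(Z\delta)$.

{\sl 10. Concentration of the current.} Finally we justify the percolation approach itself. Fix $\alpha$ and $a<1$, and pass a unit current through a chain with ${\cal N}\le t^{-a}$. For $a>1/2$ this includes chains with arbitrarily many hops. {\em With probability tending to one as $t\to0$, the current is one on every hop and zero on every other bond, up to errors smaller than any power of $t$.}

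Put $M=\log(1/\delta)$ and $\eta=\delta M^2$. By (\ref{local}), with probability tending to one every cut has $\phi<M$. Consider pairs of bonds which cross a common cut, cost less than $M+1$, and differ in cost by less than $\eta$. If their higher ends are different sites, one energy is confined to an interval of width $2\eta$. If their higher ends coincide, their lower ends are distinct sites within distance $\eta$ of each other. In either case the mean number of pairs is at most $(1+{\cal N}\delta)\eta$ times a power of $M$, and this tends to zero. So with probability tending to one, the cheapest bond across each cut is cheaper than all the others by at least $\eta$. We assume this from now on.

Choose a random spanning tree with probability proportional to the product of its conductances. We use two theorems of Kirchhoff \cite{LyP}. First, a bond $A$ lies in the tree with probability $\Gamma_AR_A$, where $R_A$ is the effective resistance between its ends. Second, the current in a bond is the mean signed number of times that the tree path between the contacts traverses it.

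Let $A$ be a hop, and take a cut across which it is cheapest. Shorting together the sites on each side of the cut shows that $1/R_A$ is at most the total conductance across the cut. So $A$ is missing from the tree with probability at most ${\cal N}^2\ee^{-\alpha\eta/\delta}={\cal N}^2\ee^{-\alpha M^2}$. If no hop is missing, the tree path is the optimal path. Every current therefore differs from the stated value by at most $2{\cal N}^3\ee^{-\alpha M^2}$, which is smaller than any power of $t$.

\end{document}
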